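# Curvature identifies nonlinear factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A factor model splits multivariate data into a low-dimensional signal and independent errors, and it can be interpreted only if the data determine that split. We study the nonparametric version of this question. The signal has an unknown smooth density on an unknown surface of unknown dimension $k<p$, and each of the $p$ variables has its own unknown error distribution. We prove that curvature identifies the model. If almost every direction is normal to the surface, then $k$ and the surface are determined up to translation. If the surface also has a turning point, so are the signal density and all the error distributions. One more variable than factors suffices, and no moments, instruments or repeated measurements are needed. More generally, a competing model either has the same surface or avoids the interior of its set of normal directions. Examples show that the geometric conditions cannot be dropped.

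## 1 Introduction

The Gaussian linear factor model is
$$x_i=c+\Lambda\eta_i+\epsilon_i,\qquad \eta_i\sim \mathrm N_k(0,I_k),\qquad \epsilon_i\sim \mathrm N_p(0,\Sigma),\qquad (i=1,\dots,n),$$
with $\Sigma$ diagonal. Separating signal from error in this model takes many variables per factor. The condition of Anderson and Rubin (1956) requires $p\ge 2k+1$. Generic identifiability holds when $(p-k)^2>p+k$ (Bekker and ten Berge, 1997), and it fails when this inequality is reversed.

Song and Dunson (2022) observed that many data sets are curved, and replaced the linear subspace by an ellipsoid. They chose a simple parametric surface partly because the general model
$$x_i=g(\eta_i)+\epsilon_i \tag{1}$$
is troubled by non-identifiability. Some ambiguity in (1) is unavoidable, since the latent space can always be reparameterized (Hyvärinen and Pajunen, 1999). The substantive question is whether the data determine the number of factors, the surface traced by $g$, the distribution of the signal on it, and the errors.

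Most positive results rely on extra information. Hu and Schennach (2008) use three conditionally independent blocks of measurements and completeness conditions. Ben-Moshe et al. (2017) use a covariate measured without error. Results for deep generative models take the error distribution as known (Khemakhem et al., 2020; Kivva et al., 2022). Others assume Gaussian errors, together with anchor variables (Xu et al., 2023) or an algebraic surface (González-Sanz et al., 2025).

Two lines of work need no such information, and they are the closest to ours. Schennach and Hu (2013), extending Reiersøl (1950), proved identifiability for one factor and two variables, outside an exceptional family built from the curves $a+b\log(e^{c\eta}+d)$. Gassiat et al. (2022) allow any dimension, but require the moment generating function of the signal to be entire of order less than two. Hälvä et al. (2021) raise the order to three under further conditions, and Capitao-Miniconi et al. (2023) verify the dependence assumption of Gassiat et al. geometrically. This theory covers many bounded surfaces. It does not cover the paraboloid $(\eta,\|\eta\|^2)$ with Gaussian $\eta$, or any other nonlinear polynomial of Gaussian factors.

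We prove an identifiability theorem for every $k<p$ with no restriction on tails. To our knowledge it is the first such result with several factors, unknown error distributions and no side information. The range of $k$ is the largest possible, because a $p$-dimensional signal can absorb the errors. The proof uses the characteristic function at high frequencies, where a curved surface produces oscillations that independent errors cannot imitate. All proofs are in the Supplementary Material below.

Section 2 defines the model and Section 3 gives the main theorem. Section 4 derives an estimator of the error distributions. Section 5 treats the Ellipsoid-Gaussian model and nonlinear errors-in-variables models.

## 2 The curved factor model

We write (1) without coordinates on the latent space:
$$x_i=y_i+\epsilon_i,\qquad y_i\sim\rho\,\mathrm{vol}_M. \tag{2}$$
Here $M\subset\mathbb R^p$ is a surface and $\rho$ is a density with respect to its volume measure. The coordinates of $\epsilon_i$ are independent of each other and of $y_i$, and their distributions are arbitrary. We call the model *regular* if the following hold.

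- **(R1)** $M$ is a connected $C^\infty$ submanifold without boundary, closed in $\mathbb R^p$, of dimension $1\le k<p$.
- **(R2)** $\rho$ is positive and $C^\infty$. The function $\rho$ and all its covariant derivatives are integrable, and remain so after multiplication by any finite product of norms of the second fundamental form and its covariant derivatives.
- **(R3)** The set $K(M)$ of limits of unit normal vectors, taken at points tending to infinity, has measure zero in the unit sphere.
- **(R4)** No nonzero translation along a coordinate axis maps a nonempty open subset of $M$ into $M$.

Condition (R2) allows heavy tails. Condition (R3) holds for compact surfaces, and for surfaces defined by polynomials and exponentials. Condition (R4) prevents the signal from absorbing the error of a single variable. For an affine subspace it says that no factor loads on one variable alone.

A vector $u$ is normal to $M$ at $y$ when $y$ is a critical point of the height function $y\mapsto u^Ty$ on $M$. Let $H_{y,u}$ be the Hessian there, and call the pair $(y,u)$ *nondegenerate* if $\det H_{y,u}\ne0$. We need three geometric notions.

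- $M$ is *curved* if the nondegenerate pairs are dense in its normal bundle. For real-analytic $M$, one such pair is enough.
- $\mathcal N(M)$ is the set of vectors that are normal to $M$ somewhere, possibly after changing the signs of some coordinates. Its *essential interior* $\mathcal N^\circ(M)$ consists of the vectors having a neighborhood almost all of which lies in $\mathcal N(M)$.
- $M$ *turns* if, for all but at most one $j$, it has a normal vector whose only zero coordinate is the $j$th.

A surface turns, for example, if one coordinate has a strict local extremum or a nondegenerate critical point on it. For an affine subspace, $\mathcal N^\circ(M)$ is empty.

## 3 Identifiability of the model parameters

A constant can always be moved between signal and error. The main theorem describes what else can be moved. Primes refer to a second model, which need not be curved or have the same dimension.

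**Theorem 1.** *Let two regular models give the same distribution of $x$, and let the characteristic function of $x$ be nonzero on a dense set. Suppose that $M$ is curved and that some nonzero normal vector of $M'$ lies in $\mathcal N^\circ(M)$.*

1. *There is $z\in\mathbb R^p$ with $M'=M+z$. In particular $k'=k$.*
2. *There are $C>0$ and real numbers $\beta_1,\dots,\beta_p$ summing to zero such that*
$$\rho'(y+z)=C\rho(y)\prod_{j=1}^p|u_j|^{\beta_j} \tag{3}$$
*whenever $u$ is normal to $M$ at $y$ and has no zero coordinate.*
3. *If $M$ turns, then $\rho'(y+z)=\rho(y)$, and $\epsilon_j'$ has the distribution of $\epsilon_j-z_j$ for every $j$.*

If the errors are required to have mean zero, then $z=0$ in part 3. The overlap condition on the normals is automatic in two important cases.

**Corollary 1.** *Consider a regular model with $M$ curved, and with the characteristic function of $x$ nonzero on a dense set.*

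1. *If $\mathcal N(M)$ has full measure, then $k$ and $M$ are identified up to translation among all regular models. If $M$ also turns, so are $\rho$ and all the error distributions.*
2. *Suppose the $l$th coordinate has a strict local extremum or a nondegenerate critical point on $M$. Then the whole model is identified up to translation among all regular models in which that coordinate has a critical point.*

### 3.1 Limiting behavior

Let $\varphi(t)=E\exp(it^Ty)$, and let $S(u)$ be the set of points at which $u$ is normal to $M$. Call $u\ne0$ *generic* for $M$ if $u/\|u\|\notin K(M)$ and $(y,u)$ is nondegenerate for every $y\in S(u)$. For such pairs, put
$$a(y,u)=(2\pi)^{k/2}\rho(y)\,|\det H_{y,u}|^{-1/2}.$$
The first lemma is a form of the classical method of stationary phase.

**Lemma 1.** *In a regular model the generic vectors form an open cone of full measure. For generic $u$, the set $S(u)$ is finite and the following hold as $\lambda\to\infty$.*

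1. *There are constants $\omega(y,u)$ of modulus one such that, locally uniformly in $s$,*
$$\lambda^{k/2}\varphi(\lambda u+s)=\sum_{y\in S(u)}a(y,u)\,\omega(y,u)\,e^{i(\lambda u+s)^Ty}+O(\lambda^{-1}).$$
2. *If $S(u)$ is empty, then $u$ has a neighborhood $O$ with $\sup_{\lambda O}|\varphi|=O(\lambda^{-N})$ for every $N$.*
3. *If $S(u)$ is nonempty, then $u$ has a neighborhood $O$ with the following property. For every $L$ there is $N$ such that $\{t\in\lambda O:|\varphi(t)|\le\lambda^{-N}\}$ has measure at most $\lambda^{-L}$ for large $\lambda$.*

A flat competitor has no generic normal vectors. The next lemma therefore covers every normal vector.

**Lemma 2.** *If $u$ is normal to $M$ somewhere, there is $c>0$ such that, for large $\lambda$, the set*
$$\{t:\|t-\lambda u\|\le\lambda^{2/3},\ |\varphi(t)|\ge c\lambda^{-k/2}\}$$
*has measure at least $c\lambda^{-k/2}$.*

It remains to eliminate the errors. Call two lists of vectors $t^{(1)},\dots,t^{(m)}$ and $\tilde t^{(1)},\dots,\tilde t^{(m)}$ *balanced* if, for each $j$, the $j$th coordinates in one list are a permutation of those in the other.

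**Lemma 3.** *Suppose two models (2) give the same distribution of $x$, with characteristic function nonzero on a dense set. Then, for balanced lists,*
$$\prod_{i=1}^m\varphi'(t^{(i)})\,\varphi(\tilde t^{(i)})=\prod_{i=1}^m\varphi(t^{(i)})\,\varphi'(\tilde t^{(i)}). \tag{4}$$
*If the lists are balanced up to the signs of their coordinates, the two sides have the same modulus.*

A relation of this kind underlies the work of Gassiat et al. (2022), who use it near the origin and continue it analytically. We use it at infinity, which is why no moments are required.

### 3.2 Models that are not identifiable

Neither geometric hypothesis of Theorem 1 can be dropped.

**Proposition 1.** *All models below are regular and curved, and the characteristic function of $x$ is nonzero on a dense set.*

1. *Let $p=k+1$ and let $M$ be the graph of $\sum_je^{\eta_j}$. Then $\mathcal N(M)$ has full measure, but $M$ does not turn. There are equivalent models on $M$ that realize (3) with arbitrary $\beta_1,\dots,\beta_k>0$.*
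2. *For any $k,k'\ge1$, there are a $k$-factor model and a $k'$-factor model in $\mathbb R^{k+k'}$ that give the same distribution of $x$ and whose surfaces are not translates.*

Part 1 rests on the beta-gamma identity (Lukacs, 1955). Part 2 uses distributions with exponential conditionals (Arnold and Strauss, 1988). For $k=k'=1$, part 2 belongs to the exceptional family of Schennach and Hu (2013), and the curve in part 1 is a limit of that family.

## 4 Estimating the error distributions

When one variable has a single turning point, the proof becomes an explicit formula. Let $\psi_j$ be the characteristic function of $\epsilon_j$, let $\hat\varphi_n$ be the empirical characteristic function of the data, and let $e_l$ be the $l$th coordinate vector.

**Proposition 2.** *In a regular model, suppose $e_l$ is generic and $S(e_l)=\{y^\circ\}$. Choose $\lambda=\lambda_n$ so that*
$$\delta_n=\lambda^{-1}+\frac{\lambda^{k/2}}{n^{1/2}|\psi_l(\lambda)|}\to0.$$
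*Then, for each $s$ with $s_l=0$,*
$$\frac{\hat\varphi_n(\lambda e_l+s)}{\hat\varphi_n(\lambda e_l)}=e^{is^Ty^\circ}\prod_{j\ne l}\psi_j(s_j)+O_P(\delta_n).$$

If $|\psi_l(\lambda)|\ge c\lambda^{-b}$ for large $\lambda$, this gives the rate $n^{-1/(k+2b+2)}$. If $\epsilon_l$ is Gaussian, it gives $(\log n)^{-1/2}$. We do not claim that these rates are optimal.

## 5 Applications

### 5.1 The Ellipsoid-Gaussian model

Song and Dunson (2022) take $y=c+\Lambda\eta$ with $\eta\sim\mathrm{vMF}(\mu,\tau)$ on a unit sphere, and errors $\mathrm N_p(0,\Sigma)$ with $\Sigma$ diagonal. They show that $\Lambda$ is ambiguous up to an orthogonal transformation. There is no further ambiguity, even among nonparametric competitors.

**Proposition 3.** *Let $\Lambda$ have full column rank and at least two columns. Then the Ellipsoid-Gaussian model is identified up to translation among all regular models. In particular, among Ellipsoid-Gaussian models of this kind, the distribution of $x$ determines $c$, $\Sigma$, $\tau$, $\Lambda\Lambda^T$ and, if $\tau>0$, $\Lambda\mu$.*

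The competitors here may have unbounded surfaces and heavy tails, which earlier deconvolution results exclude.

### 5.2 Errors-in-variables models

A standard parameterization of nonlinear factor analysis (Yalcin and Amemiya, 2001) is
$$x_i=(\eta_i,f(\eta_i))+\epsilon_i,\qquad f:\mathbb R^k\to\mathbb R^{p-k}. \tag{5}$$
For $p=k+1$, this is nonparametric regression with every covariate measured with error. Identifying $M$ and $\rho$ identifies $f$ and the density of $\eta$.

**Proposition 4.** *In (5), let $\eta$ have a positive Schwartz density. The model is regular, and $M$ is curved and turns, in each of the following cases.*

1. *$p=k+1$, and $f$ is smooth with derivatives of polynomial growth, has positive definite Hessian, and satisfies $f(\eta)/\|\eta\|\to\infty$ as $\|\eta\|\to\infty$.*
2. *$f$ is a polynomial map of even degree $d\ge2$, and the degree-$d$ part of one component has no nonzero complex critical point.*
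3. *$f$ is a feedforward network with tanh, logistic or softplus activations, and one output has a nondegenerate critical point.*

*In the first two cases $\mathcal N(M)$ has full measure.*

The condition in case 2 holds for almost every polynomial map of degree $d$. The density condition on the characteristic function holds, for instance, if $\eta$ has exponential moments and each $\psi_j$ has isolated zeros. Part 1 of Corollary 1 then applies in cases 1 and 2, and part 2 applies in case 3.

## 6 Discussion

Curvature is usually regarded as a complication in factor analysis, but it is also a source of identification. The linear Gaussian model needs substantially more variables than factors. A surface that is sufficiently curved and turns needs only one extra variable, even when no distribution in the model is specified.

Several questions remain open. We have not classified the equivalent pairs whose normal directions do not overlap. For $p=2$, Schennach and Hu (2013) treat such pairs, and they work under weaker smoothness than ours. Our surfaces are embedded, so decoders with singular or self-intersecting images are not covered. Finally, optimal estimation of $M$ and posterior contraction rates require quantitative versions of the argument.

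## Supplementary Material

### S1 Proofs of the lemmas

**Proof of Lemma 1.** The normal bundle of $M$ is a $p$-dimensional manifold. The map $\pi(y,u)=u$ is a local diffeomorphism exactly at the nondegenerate pairs.

The set $K(M)$ is closed. Suppose $u/\|u\|\notin K(M)$, and write $w^\top$ for the component of $w$ tangent to $M$ at $y$. There are a ball $O$ around $u$ and constants $R,c>0$ such that $\|w^\top\|\ge c$ whenever $w\in O$ and $\|y\|\ge R$. Otherwise, unit normals at points tending to infinity would converge to $u/\|u\|$. Thus the sets $S(w)$, $w\in O$, lie in one compact set.

By Sard's theorem and (R3), almost every vector is generic. By the inverse function theorem, the generic vectors form an open set, and near each of them $S(w)$ consists of finitely many smooth *branches* $y(w)$. Each branch is a local inverse of $\pi$ followed by the bundle projection. It is therefore an open map into $M$.

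Fix a generic $u$ and shrink $O$ so that its closure consists of generic vectors. Let $\chi$ be a smooth, compactly supported function equal to one where $\|y\|\le R$. Write $\varphi=\varphi_0+\varphi_1$, corresponding to the densities $\chi\rho$ and $(1-\chi)\rho$.

On the support of $1-\chi$, the derivative of $w^Ty$ along the vector field $w^\top/\|w^\top\|^2$ equals one. The covariant derivatives of this field are bounded by polynomials in the norms appearing in (R2). Integrating by parts $N$ times gives
$$\sup_{\lambda O}|\varphi_1|=O(\lambda^{-N})\quad\text{for every }N.$$
There are no boundary terms, as one sees by inserting a cutoff in $\|y\|/r$ and letting $r\to\infty$.

For the compact part, stationary phase (Hörmander, 1990, Section 7.7) gives
$$\lambda^{k/2}\int_M e^{i\lambda w^Ty}\,b\,\chi\rho\,d\mathrm{vol}=\sum_{y\in S(w)}b(y)\,a(y,w)\,\omega(y,w)\,e^{i\lambda w^Ty}+O(\lambda^{-1}). \tag{6}$$
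This is uniform over $w\in O$ and over $b$ in bounded subsets of $C^\infty$. If $S(u)$ is empty, the integral is $O(\lambda^{-N})$ for every $N$. This proves part 2, and taking $b=e^{is^Ty}$ proves part 1.

For part 3, let $\nu\ge1$ be the size of $S(u)$. Shrink $O$ and choose a unit vector $e$ such that the numbers $e^Ty$, $y\in S(w)$, are uniformly separated for $w\in O$. Let $F=\lambda^{k/2}\varphi_0$, and apply (6) with $b=(ie^Ty)^m$. By invertibility of the Vandermonde matrix, for large $\lambda$ and throughout $\lambda O$,
$$\max_{m<\nu}|\partial_e^mF|\ge c,\qquad \max_{m\le\nu}|\partial_e^mF|\le C.$$
Each line in direction $e$ meets $\lambda O$ in a segment of length $O(\lambda)$. We can cover it by $O(\lambda)$ intervals, on each of which the real or imaginary part of some $\partial_e^mF$, $m<\nu$, has modulus at least $c/4$.

A real function with $|h^{(m)}|\ge1$ on an interval, $m\ge1$, satisfies $|h|\le\delta$ on a set of measure at most $C_m\delta^{1/m}$ (Carbery et al., 1999). Intervals with $m=0$ contribute nothing when $\delta<c/4$. Hence, for small $\delta$, the set $\{t\in\lambda O:|F|\le\delta\}$ has measure at most $C\lambda^p\delta^{1/\nu}$. Take $\delta=2\lambda^{k/2-N}$ with $N$ large, and use the bound on $\varphi_1$. ∎

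**Proof of Lemma 2.** We test the signal against a Gaussian wave packet, a standard device in microlocal analysis. Let $u$ be normal at $y_0$, and let $T\sim\mathrm N_p(\lambda u,\lambda I_p)$. Then
$$E\{e^{-iT^Ty_0}\varphi(T)\}=\int_M\exp\Big\{i\lambda u^T(y-y_0)-\tfrac{\lambda}{2}\|y-y_0\|^2\Big\}\rho\,d\mathrm{vol}.$$
Write $M$ near $y_0$ as a graph over its tangent space, and rescale by $\lambda^{-1/2}$. By dominated convergence, $\lambda^{k/2}$ times the right side tends to
$$\rho(y_0)\int_{\mathbb R^k}\exp\Big(\tfrac i2\xi^TH_{y_0,u}\xi-\tfrac12\|\xi\|^2\Big)\,d\xi.$$
This Gaussian integral is nonzero, whether or not $H_{y_0,u}$ is singular.

Since $|\varphi|\le1$, it follows that $|\varphi(T)|\ge c\lambda^{-k/2}$ with probability at least $2c\lambda^{-k/2}$, for some $c>0$. The probability that $\|T-\lambda u\|>\lambda^{2/3}$ decays faster than any power of $\lambda$, and the density of $T$ is at most one. The lemma follows. ∎

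**Proof of Lemma 3.** Put $\Psi(t)=\prod_j\psi_j(t_j)$, so that $\varphi\Psi=\varphi'\Psi'$. Both $\Psi$ and $\Psi'$ are nonzero on a dense open set. For balanced lists, $\prod_i\Psi(t^{(i)})=\prod_i\Psi(\tilde t^{(i)})$, and likewise for $\Psi'$. So the two sides of (4) agree after multiplication by $\prod_i\Psi(t^{(i)})\Psi'(t^{(i)})$. Cancel this factor where it is nonzero, and extend by continuity with the permutations held fixed. The last statement follows in the same way, since $|\psi_j|$ and $|\psi'_j|$ are even. ∎

### S2 Proof of Theorem 1

From now on, *generic* means generic for both surfaces.

**Step 1: two consequences of (R4).** Both apply to $M$ and to $M'$.

(a) *Pairs $(y,u)$ in which $u$ has no zero coordinate are dense in the normal bundle.* Otherwise some $u_j$ vanishes on an open subset of the bundle. Then $e_j$ is tangent to an open piece of $M$. Its flow translates a smaller piece within $M$, contradicting (R4).

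(b) Call a finite set *separated* if no two of its points differ in only one coordinate. *Every open set of generic vectors contains an open box on which $S(u)$ is separated.* Since there are finitely many branches, it suffices to show that two distinct branches $y(u)$ and $\bar y(u)$ cannot differ by a multiple of $e_j$ throughout a box on which $u_j\neq0$.

Because $u$ is normal at $y(u)$, the gradient of $u^Ty(u)$ is $y(u)$, and similarly for $\bar y$. So $y-\bar y$ is a gradient parallel to $e_j$, and hence depends on $u_j$ alone. It is also homogeneous of degree zero, so it is a nonzero constant. Branches are open maps, so this contradicts (R4).

**Step 2: the surfaces share a generic normal vector.** We show that $S(u)$ and $S'(u)$ are both nonempty for some generic $u$. Suppose not.

By hypothesis and Step 1(a), $M'$ has a normal vector $u'\in\mathcal N^\circ(M)$ with no zero coordinate. For $\alpha\in\mathbb R^p$, define
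$$w^{(i)}=(\alpha_{i+j}u'_j)_{j=1}^p\qquad(i=1,\dots,p),$$
with indices modulo $p$. Each map $\alpha\mapsto w^{(i)}$ is a linear isomorphism. So we can choose $\alpha$ near $(1,\dots,1)$ such that every $w^{(i)}$ lies in $\mathcal N(M)$ and remains generic under all sign changes. Choose diagonal sign matrices $D_i$ with $S(D_iw^{(i)})$ nonempty. By our supposition, $S'(D_iw^{(i)})$ is empty.

Given a list $t^{(1)},\dots,t^{(p)}$, put
$$\tilde t^{(i)}=D_i\,(t^{(i+j)}_j)_{j=1}^p.$$
The two lists are balanced up to signs, and the map from one to the other preserves Lebesgue measure on $\mathbb R^{p^2}$.

Apply Lemma 2 to $M'$ at the scales $\alpha_i\lambda$. It gives a set of lists, of measure at least $c\lambda^{-pk'/2}$, on which
$$t^{(i)}=\alpha_i\lambda u'+O(\lambda^{2/3}),\qquad|\varphi'(t^{(i)})|\ge c\lambda^{-k'/2}\qquad(i=1,\dots,p).$$
For these lists, $\tilde t^{(i)}/\lambda\to D_iw^{(i)}$ uniformly. By part 3 of Lemma 1, those with $|\varphi(\tilde t^{(i)})|\le\lambda^{-N}$ for some $i$ have measure $O(\lambda^{p^2-L})$. Here $L$ can be made arbitrarily large by the choice of $N$.

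Hence, for some fixed $N$ and every large $\lambda$, there is a list for which the left side of (4) has modulus at least $c\lambda^{-pk'/2-pN}$. The modulus of the right side is at most $\prod_i|\varphi'(\tilde t^{(i)})|$. By part 2 of Lemma 1, this decays faster than every power of $\lambda$, a contradiction.

By openness and Step 1(b), there is now an open box $B$ of generic vectors, with no zero coordinates, on which $S(u)$ and $S'(u)$ are nonempty and separated. Let $\Gamma$ be the set of nonzero real multiples of vectors in $B$. It has the same properties.

**Step 3: passage to the limit.** Given finitely many generic vectors, choose $\lambda\to\infty$ along a sequence on which all the phases in part 1 of Lemma 1 converge. For each of these vectors $u$,
$$\lambda^{k/2}\varphi(\lambda u+s)\to P_u(s),\qquad\lambda^{k'/2}\varphi'(\lambda u+s)\to P'_u(s).$$
Here $P_u$ is an exponential sum whose set of frequencies is exactly $S(u)$ and whose coefficients have moduli $a(y,u)$. The same holds for $P'_u$.

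Each side of (4) contains $m$ factors $\varphi$ and $m$ factors $\varphi'$. So (4) passes to the limit even if $k\ne k'$. A nonzero exponential sum is nonzero on a dense open set, so such factors can be cancelled.

For vectors $s,r$, write $s^j,r^j$ for the vectors obtained by exchanging their $j$th coordinates. If $u,v,u^j,v^j$ are generic, then (4) gives
$$P'_u(s)\,P'_v(r)\,P_{u^j}(s^j)\,P_{v^j}(r^j)=P_u(s)\,P_v(r)\,P'_{u^j}(s^j)\,P'_{v^j}(r^j). \tag{7}$$

**Step 4: comparison in one direction.** Take $u=v\in\Gamma$ in (7). Regard both sides as exponential sums in the coordinates of $s$ other than $s_j$, and order their frequencies lexicographically. As in the theory of Ritt (1927), the leading term of a product is the product of the leading terms.

By separation, the leading coefficients of $P_u$ and $P'_u$ are single exponentials in the $j$th variable. Call their frequencies $y_j$ and $y'_j$, and put $z_j=y'_j-y_j$. Comparing leading coefficients in (7) gives
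$$P'_u(r)\,P_u(r^j)\,e^{is_jz_j}=P_u(r)\,P'_u(r^j)\,e^{ir_jz_j}.$$
The vector $r^j$ is $r$ with $r_j$ replaced by $s_j$. So $e^{-ir_jz_j}P'_u(r)/P_u(r)$ does not depend on $r_j$. This holds for every $j$, and therefore
$$P'_u(s)=C_u\,e^{is^Tz(u)}P_u(s),\qquad C_u\ne0. \tag{8}$$
Writing $q(u)=|C_u|$, we obtain
$$S'(u)=S(u)+z(u),\qquad a'(y+z(u),u)=q(u)\,a(y,u)\quad\text{for }y\in S(u).$$
These relations determine $z(u)$ and $q(u)$ independently of the chosen sequence, and show that both are smooth and even. The function $z$ is homogeneous of degree zero, and $q$ is positively homogeneous of degree $(k-k')/2$.

**Step 5: comparison across the box.** Take $u,v\in B$, so that $u^j,v^j\in B$. Substituting (8) into (7) and cancelling gives
$$C_uC_v\,e^{is^Tz(u)+ir^Tz(v)}=C_{u^j}C_{v^j}\,e^{i(s^j)^Tz(u^j)+i(r^j)^Tz(v^j)}.$$
The coefficient of $s_j$ shows that $z_j(u)=z_j(v^j)$, so $z_j$ depends on $u_j$ alone. Being homogeneous of degree zero, it is constant. Thus $z(u)=z$ on $\Gamma$.

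If $y(u)$ is a branch of $S$, then $y(u)+z$ is a branch of $S'$. Branches are open maps, so an open piece of $M$ is a translate of an open piece of $M'$. Hence $k=k'$.

Taking moduli gives $q(u)q(v)=q(u^j)q(v^j)$ for every $j$. So $\log q(u)=\sum_jq_j(u_j)$ on $B$. By homogeneity, $\sum_ju_j\,dq_j/du_j=0$, which forces each summand to be a constant $\beta_j$. Therefore
$$q(u)=C\prod_j|u_j|^{\beta_j}\quad\text{on }\Gamma,\qquad\sum_j\beta_j=0. \tag{9}$$
We use (9) to define $q$ at every vector with no zero coordinate.

**Step 6: extension to all directions.** Let $v$ be any generic vector with no zero coordinate, and fix $u\in B$. Define $\delta_j>0$ by $|v_j|=\delta_j^N|u_j|$, and let $u^{[j]}$ be $u$ with its $j$th coordinate multiplied by $\delta_j$. Take $N$ so large that every $u^{[j]}$ lies in $B$. With $j=1,\dots,p$ and $i=0,\dots,N-1$, the lists
$$\big(v,\ (\delta_j^iu)_{i,j}\big)\qquad\text{and}\qquad\big(u,\ (\delta_j^iu^{[j]})_{i,j}\big)$$
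are balanced up to signs, by telescoping in each coordinate. Every vector in them other than $v$ belongs to $\Gamma$.

Multiply the lists by $\lambda$. Add arbitrary fixed shifts to the first, and the correspondingly permuted and signed shifts to the second. Pass to the limit in the modulus version of (4), use (8), and cancel the factors belonging to $\Gamma$. This gives
$$|P'_v(s)|=q(u)\prod_j\delta_j^{N\beta_j}\,|P_v(s)|=q(v)\,|P_v(s)|. \tag{10}$$

Suppose $S(v)$ is nonempty. For each $j$, choose $w\in\Gamma$ with $w_j=v_j$. Exchanging the $j$th coordinates leaves $v$ and $w$ unchanged. So (7), applied to $v$ and $w$ and combined with (8), gives
$$P'_v(s)\,P_v(s^j)\,e^{ir_jz_j}=P_v(s)\,P'_v(s^j)\,e^{is_jz_j}.$$
As in Step 4, $P'_v$ is a constant multiple of $e^{is^Tz}P_v$. By (10), the constant has modulus $q(v)$. Consequently
$$S'(v)=S(v)+z,\qquad a'(y+z,v)=q(v)\,a(y,v)\quad\text{for }y\in S(v). \tag{11}$$

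**Step 7: conclusion.** Since $M$ is curved, and $\pi$ is a local diffeomorphism at nondegenerate pairs, the pairs $(y,v)$ covered by (11) are dense in the normal bundle of $M$. As $M'$ is closed, $M+z\subset M'$. The dimensions agree, so $M+z$ is both open and closed in the connected manifold $M'$. This proves part 1.

The Hessians at corresponding points now coincide. So (11) gives (3) on a dense set of pairs, and continuity gives part 2.

Finally, suppose $M$ has a normal vector whose only zero coordinate is the $j$th. By Step 1(a), we can approach it by normal vectors with no zero coordinate. The ratio $\rho'(y+z)/\rho(y)$ has a finite positive limit, so (3) forces $\beta_j=0$.

If $M$ turns, this applies to all but at most one $j$, and $\sum_j\beta_j=0$ gives the last. Both densities integrate to one, so $C=1$. Thus $\varphi'(t)=e^{it^Tz}\varphi(t)$. Since $\varphi$ is nonzero on a dense set, $\Psi(t)=e^{it^Tz}\Psi'(t)$ everywhere. This proves part 3. ∎

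### S3 Proofs of the remaining results**Proof of Corollary 1.** In part 1, $\mathcal N^\circ(M)=\mathbb R^p$, so the overlap condition holds for every $M'$. In part 2, a strict local extremum or a nondegenerate critical point persists under small changes of the height function. So every vector near $e_l$ is normal to $M$. Hence $M$ turns and $e_l\in\mathcal N^\circ(M)$, while $e_l$ is normal to $M'$. ∎

The examples below use two criteria for regularity.

First, let $M$ be the graph of $f$ and let $\eta$ have a smooth positive density $h$. The induced metric $I+Df^TDf$ dominates the identity. So (R2) holds if $h$ and its derivatives are integrable against every finite product of derivatives of $f$ of positive order.

Second, (R3) holds if $M$ is definable from polynomials and the exponential function, since this structure is o-minimal (Wilkie, 1996). Indeed, map $y$ to $y/(1+\|y\|^2)^{1/2}$. The unit normal bundle becomes a bounded definable set of dimension $p-1$. Its frontier has smaller dimension (van den Dries, 1998, Chapter 4), and the projection of that frontier contains $K(M)$.

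**Proof of Proposition 1.** For part 1, let $G_1,\dots,G_k$ be independent gamma variables with shapes $a_j$ and unit scale, and let $y=(\log G_1,\dots,\log G_k,\sum_jG_j)$. Then
$$\varphi(t)=(1-it_p)^{-\sum_{j\le k}(a_j+it_j)}\prod_{j\le k}\frac{\Gamma(a_j+it_j)}{\Gamma(a_j)}.$$
Define $y'$ in the same way with shapes $a_j+\beta_j$. Let $G$ be gamma with shape $\sum_{j\le k}\beta_j$, and let $B_j\sim\mathrm{Beta}(a_j,\beta_j)$, all independent. The formula shows that
$$y+(0,\dots,0,G)\quad\text{and}\quad y'+(\log B_1,\dots,\log B_k,0)$$
have the same nowhere vanishing characteristic function.

The normal vectors are the multiples of $(-e^{\eta_1},\dots,-e^{\eta_k},1)$. So $\mathcal N(M)$ has full measure, $M$ does not turn, and the density ratio has the form (3). The Hessian is positive definite and the gradient is injective, so $M$ is curved and satisfies (R4). The two criteria give (R2) and (R3).

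For part 2, let $(U,V)\in(0,\infty)^k\times(0,\infty)^{k'}$ have density proportional to
$$\exp\Big(-\sum_iU_i-\sum_jV_j-U^T\Theta V\Big),$$
where $\Theta$ has positive entries. Given either block, the coordinates of the other are independent exponential variables. With logarithms taken coordinatewise, $x=(\log U,\log V)$ therefore has the two representations
$$\big(\log U,\,-\log(1+\Theta^TU)\big)+(0,\log E),\qquad\big(-\log(1+\Theta V),\,\log V\big)+(\log E',0).$$
Here $E$ and $E'$ have independent standard exponential coordinates, and are independent of $U$ and $V$ respectively.

Each surface is the graph of an analytic map whose components decrease strictly in every argument and have negative definite Hessians. So both surfaces are curved and satisfy (R4), and the two criteria apply. The first $k$ coordinates are bounded above on the second surface but not on the first, so the surfaces are not translates. Finally, $x$ has exponential moments, so its characteristic function is analytic and hence nonzero on a dense set. ∎

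**Proof of Proposition 2.** Let $\varphi_x$ be the characteristic function of $x$. The factor $\psi_l(\lambda)$ cancels in the ratio $\varphi_x(\lambda e_l+s)/\varphi_x(\lambda e_l)$. By part 1 of Lemma 1, this ratio equals $e^{is^Ty^\circ}\prod_{j\ne l}\psi_j(s_j)+O(\lambda^{-1})$. Its denominator has modulus of exact order $\lambda^{-k/2}|\psi_l(\lambda)|$. Each empirical value has variance at most $1/n$, and the result follows. ∎

**Proof of Proposition 3.** The ellipsoid is compact, connected and analytic, and the density is smooth and positive. An open piece determines the ellipsoid, and no nonzero translation preserves it, so (R4) holds. Every height function attains a maximum. Hence every vector is normal, $M$ turns, and by Sard's theorem and analyticity $M$ is curved. The characteristic function of $x$ is analytic. So part 1 of Corollary 1 applies.

Between two Ellipsoid-Gaussian models, the errors have mean zero, so $z=0$ and $\Sigma'=\Sigma$. Equality of the ellipsoids gives $c'=c$ and $\Lambda'=\Lambda R$ with $R$ orthogonal. Then $R\eta'$ has the distribution of $\eta$. So $\tau'=\tau$, and $R\mu'=\mu$ if $\tau>0$. ∎

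**Proof of Proposition 4.** Conditions (R1) and (R2) hold in all three cases. No vertical translation maps a piece of a graph into the graph.

In case 1, $\nabla f$ is a bijection and $\|\nabla f\|\to\infty$ at infinity. Injectivity gives (R4), and $K(M)\subset\{u_p=0\}$ gives (R3). Every vector with $u_p\ne0$ is normal at a nondegenerate pair. The remaining claims follow.

In case 2, definability gives (R3). A failure of (R4) would make $f$ periodic in some $\eta_j$, and hence independent of it. This contradicts the assumption on the leading part.

Let $f_l$ be the component in that assumption. The discriminant of the degree-$d$ part of $v^Tf$ is a polynomial in $v$ that is nonzero at $e_l$. So it is nonzero near $e_l$ and for almost every $v$. For such $v$, the leading part of $\nabla(v^Tf)$ is an odd map with no nonzero root. By Borsuk's theorem it has odd topological degree, so $\nabla(v^Tf)$ is surjective. Thus almost every vector is normal to $M$, as is every vector near $e_{k+l}$. Hence $M$ turns, and by Sard's theorem and analyticity it is curved.

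In case 3, $f$ is analytic and definable, which gives (R3). The nondegenerate critical point shows that $M$ is curved and turns. A failure of (R4) would make $f$ periodic in some $\eta_j$, producing infinitely many isolated critical points of one output. This is impossible for a definable function. ∎
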